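\documentclass[a4paper,11pt]{amsproc}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks]{hyperref}

\title{Approximate quadratic maps into unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cor}{cor}

\begin{document}

\begin{abstract}
The Gowers--Hatami inverse theorem for the matrix-valued $U^2$-norm holds on every finite group, with bounds independent of the dimension. Jamneshan and Thom began the quadratic theory and treated perfect groups of bounded commutator width, on which all quadratic maps are affine. We prove a $99\%$ inverse theorem for the matrix-valued $U^3$-norm on all finite groups and determine how it depends on the dimension. A contraction-valued map $f\colon G\to M_n\C$ with $\|f\|_{U^3}^8\ge1-\eps$ is close to a compression of a quadratic map as soon as $\eps\log n$ is small. For small $\eps$ and larger $n$, it still has correlation $n^{-O(\eps)}$ with one. Both the threshold and the exponent are optimal up to constants.

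We also obtain a quadratic map of nearly the same dimension when $\eps$ is polynomially small in $n$, and a $1\%$ inverse theorem on abelian groups. Finally, we show that Kazhdan's stability theorem extends to polynomial maps of degree at least two on an infinite amenable group if and only if the group is perfect.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a finite group $G$ and a map $f\colon G\to M_n\C$. Its multiplicative differences are
$$(\Delta_af)(x)=f(ax)f(x)^*,\qquad \Delta_{a_1,\dots,a_k}=\Delta_{a_1}\circ\dots\circ\Delta_{a_k},$$
and its Gowers norms\footnote{We keep the customary name, although the triangle inequality fails for $k\ge3$; see Remark \ref{rem:norm}.} are defined by
$$\|f\|_{U^k}^{2^k}=\E_{x,a_1,\dots,a_k\in G}\tr\bigl((\Delta_{a_1,\dots,a_k}f)(x)\bigr).$$
Here $\tr=\frac1n\Tr$ is the normalized trace. We write $\|T\|_2=\tr(T^*T)^{1/2}$, we write $\|T\|$ for the operator norm, and we put $\|f\|_\infty=\sup_x\|f(x)\|$. Following Leibman \cite{Lei}, a unitary-valued map is \emph{polynomial of degree $d$} if all its $(d+1)$-fold differences equal $1$. It is \emph{affine} if $d=1$ and \emph{quadratic} if $d=2$. Affine maps are representations multiplied by a constant. A unitary-valued map has $U^{d+1}$-norm one precisely when it is polynomial of degree $d$. The inverse problem asks how much of this structure remains when the norm is close to one (the $99\%$ regime) or bounded away from zero (the $1\%$ regime).

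For scalar functions on abelian groups, the problem goes back to Gowers \cite{Gow}. The $99\%$ regime is treated in all degrees in \cite{ET}, and the $1\%$ regime for the $U^3$-norm in \cite{GT,JTao}. For matrix-valued functions, Gowers and Hatami \cite{GH} solved the problem for the $U^2$-norm on all finite groups; see also \cite{DOT}. Their bounds do not depend on $n$. The same is true of Kazhdan's theorem \cite{Kaz} on approximate representations of amenable groups in the operator norm.

Jamneshan and Thom \cite{JT} set out to develop the quadratic theory. They classified the exact quadratic maps by computing the universal group ${\rm Pol}_2(G)$. They also proved dimension-free stability and $99\%$ inverse theorems in every degree for perfect groups of bounded commutator width. On those groups every polynomial map is affine, so the case in which quadratic maps actually occur remained open. Dimension-free results are also known for the special maps that underlie the quantum uniformity measures of \cite{BGJ}; see \cite{JU} for the connection and \cite{Hin,Bao} for the inverse theorems.

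In this article, we solve the quadratic problem in the $99\%$ regime for all finite groups. The answer differs from the linear one: it depends on the dimension, and the relevant quantity is $\log n$. As in \cite{GH,DOT}, we compare $f$ with compressions of maps into a possibly larger unitary group.

\begin{definition}\label{def:u}
For $f\colon G\to M_n\C$, $\varphi\colon G\to{\rm U}(m)$ and contractions $U,V\colon\C^n\to\C^m$, put
$$\cor(f,\varphi;U,V)=\E_x\tr\bigl(U^*\varphi(x)Vf(x)^*\bigr).$$
Let $\|f\|_{u^k}$ be the supremum of $|\cor(f,\varphi;U,V)|$ over all $m,U,V$ and all polynomial maps $\varphi$ of degree $k-1$.
\end{definition}

Although $m$ is unrestricted, one always has $\|f\|_{u^k}\le\|f\|_{U^k}$ (Lemma \ref{lem:direct}). Thus every compression of a polynomial map is an obstruction to uniformity. Our main result is a converse for $k=3$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be a finite group, let $0<\eps\le10^{-4}$, and let $f\colon G\to M_n\C$ satisfy $\|f\|_\infty\le1$ and $\|f\|_{U^3}^8\ge1-\eps$. Put $L=\eps\log(en)$. Then
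$$\|f\|_{u^3}\ge\exp\bigl(-C(\sqrt L+L)\bigr).$$
In particular, there are a quadratic map $\varphi\colon G\to{\rm U}(m)$ and isometries $U,V\colon\C^n\to\C^m$ with
$$\E_x\|f(x)-U^*\varphi(x)V\|_2^2\le C\sqrt{\eps\log(en)}.$$
\end{theorem}

So $f$ is close to a compression of a quadratic map when $\eps\log n$ is small, and has correlation $n^{-O(\eps)}$ with one when $\eps\log n\ge1$. The next result shows that neither statement can be improved beyond the value of the constants. We call a unitary-valued map a \emph{uniform $\eps$-polynomial of degree $d$} if all values of all its $(d+1)$-fold differences lie within $\eps$ of $1$ in the operator norm. For unital maps this agrees with the notion in \cite{JT}, up to a factor of two in $\eps$.

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{itemize}
\item[(i)] Let $M,N\ge1$, $\eps=1/M$ and $n=2^{MN}$. There are a finite abelian group $G$ and a map $f\colon G\to{\rm U}(n)$ such that, for every $k\ge3$,
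$$\|f\|_{U^k}^{2^k}\ge1-\eps\qquad\text{and}\qquad\|f\|_{u^k}\le n^{-\eps/4^k}.$$
\item[(ii)] There is an absolute constant $C$ such that every sufficiently large finite group $G$ that is not perfect admits a uniform $C|G|^{-1/2}$-polynomial $f\colon G\to{\rm U}(n)$ of degree two with $n\le4^{|G|}$ and $\|f\|_{u^3}\le0.95$.
\end{itemize}
\end{theorem}

Part (i) rules out a dimension-free inverse theorem for every $k\ge3$, even in the $99\%$ regime and even if polynomial maps of higher degree are admitted. The maps in (ii) satisfy $1-\|f\|_{U^3}^8=O(1/\log n)$. Hence the threshold in Theorem \ref{thm:main} is attained on every large group that is not perfect.

The stability theorem of Gowers--Hatami and \cite[Theorem 1.8]{JT} produce a representation of almost the same dimension as $f$. For quadratic maps this stronger conclusion has its own threshold, which is polynomial in $n$.

\begin{theorem}\label{thm:flex}
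There is an absolute constant $c>0$ with the following property. Let $G$ be a finite group, let $0<\delta\le1$, and let $f\colon G\to M_n\C$ satisfy $\|f\|_\infty\le1$ and
$$\|f\|_{U^3}^8\ge1-\frac{c\,\delta^4}{n^2\log(en)}.$$
Then there are an integer $n'\in[n,(1+\delta)n]$ and a quadratic map $\psi\colon G\to{\rm U}(n')$ with
$$\E_x\|(f(x)\oplus1_{n'-n})-\psi(x)\|_2^2\le\delta.$$
\end{theorem}

Example \ref{ex:circle} shows that this conclusion can fail when $1-\|f\|_{U^3}^8$ is $O(n^{-1}\log n)$. It also shows that the dimension $m$ in Theorem \ref{thm:main} cannot be bounded in terms of $n$.

On abelian groups the restriction on $\eps$ can be dropped, which gives an inverse theorem in the $1\%$ regime.

\begin{corollary}\label{cor:abelian}
Let $G$ be a finite abelian group, let $f\colon G\to M_n\C$ satisfy $\|f\|_\infty\le1$, and put $\eps=1-\|f\|_{U^3}^8$. Then, with absolute constants $c,C>0$,
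$$\max\{n^{-1},\,c\,n^{-C\eps}\}\cdot\|f\|_{U^3}^8\le\|f\|_{u^3}\le\|f\|_{U^3}.$$
\end{corollary}

Our last result concerns the operator norm. Call a discrete group $G$ \emph{uniformly stable in degree $d$} if for every $\delta>0$ there is $\eps>0$ with the following property: for every Hilbert space $\cH$ and every uniform $\eps$-polynomial $f\colon G\to{\rm U}(\cH)$ of degree $d$, there is a polynomial map $\psi\colon G\to{\rm U}(\cH)$ of degree $d$ with $\|f-\psi\|_\infty\le\delta$. Kazhdan's theorem says that amenable groups are uniformly stable in degree one.

\begin{theorem}\label{thm:ulam}
Let $d\ge2$. An infinite amenable group is uniformly stable in degree $d$ if and only if it is perfect.
\end{theorem}

In particular, the quadratic analogue of Kazhdan's theorem fails for $\Z$. For groups of bounded commutator width, the positive direction also follows from \cite[Theorem 1.7]{JT} and \cite{Kaz}.

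Let us outline the proof of Theorem \ref{thm:main}. The Fourier coefficients of each difference $\Delta_af$ define a quantum measurement on $\C^n$ whose outcomes are characters of $G$. An averaged form of the cocycle argument in \cite[Section 2]{JT} shows that two such measurements almost commute. A quadratic map can be built from any single measurement that predicts the outcomes of all of them. We find one in Section \ref{sec:meas}, with a loss that depends on $\log n$ but not on the number of measurements or of outcomes. Performing almost commuting measurements one after another is a familiar device, see \cite{KKMTV}; see also \cite{Has} for joint measurements with a loss in the number of observables. We stop after a short random sequence, at a time chosen by an entropy argument. This way of conditioning is taken from Raghavendra--Tan \cite{RT} and Brand\~ao--Harrow \cite{BH}.

Theorem \ref{thm:main} and Corollary \ref{cor:abelian} are proved in Section \ref{sec:inverse}, and Theorem \ref{thm:flex} in Section \ref{sec:flex}. Theorems \ref{thm:lower} and \ref{thm:ulam} are proved in Sections \ref{sec:lower} and \ref{sec:ulam}, which use only Section \ref{sec:basic}. Constants implied by $O(\cdot)$ are absolute, and $\widehat G$ denotes $\hom(G,S^1)$.

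\section{Basic results}\label{sec:basic}

It is immediate from the definition that
\begin{equation}\label{eq:rec}
\|f\|_{U^1}=\|\E_xf(x)\|_2,\qquad\|f\|_{U^{k+1}}^{2^{k+1}}=\E_a\|\Delta_af\|_{U^k}^{2^k}.
\end{equation}
In particular, all these quantities are non-negative. In Definition \ref{def:u} we may always take $U$ and $V$ to be isometries. Indeed, the compression $U^*\varphi V$ does not change if we replace $\varphi,U,V$ by
\begin{equation}\label{eq:iso}
\varphi\oplus1_{2n},\qquad\bigl(U,(1-U^*U)^{1/2},0\bigr),\qquad\bigl(V,0,(1-V^*V)^{1/2}\bigr).
\end{equation}

\begin{lemma}\label{lem:direct}
For any $f\colon G\to M_n\C$, any $\varphi\colon G\to{\rm U}(m)$ and any contractions $U,V$, we have
$$|\cor(f,\varphi;U,V)|^2\le\E_a\cor(\Delta_af,\Delta_a\varphi;U,U).$$
Consequently, $\|f\|_{u^k}\le\|f\|_{U^k}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Put $T=\E_xf(x)^*U^*\varphi(x)$. The correlation equals $\tr(TV)$, and
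$$|\tr(TV)|^2\le\tr(TT^*)=\E_{a,x}\tr\bigl(f(ax)^*U^*\varphi(ax)\varphi(x)^*Uf(x)\bigr).$$
This is the first claim. It gives $\|f\|_{u^{k+1}}^2\le\E_a\|\Delta_af\|_{u^k}$. Since $\|f\|_{u^1}\le\|\E_xf(x)\|_2$, the second claim follows by induction from \eqref{eq:rec} and H\"older's inequality.
\end{proof}

In the rest of this section, $G$ may be infinite. The maps we construct are pointwise products of two representations. This reflects the description of ${\rm Pol}_2(G)$ in \cite[Theorem 1.3]{JT}.

\begin{lemma}\label{lem:product}
Let $D$ and $\varrho$ be unitary representations of $G$ on the same space, and assume that $D$ has abelian range. Put $\varphi(x)=D(x)\varrho(x)$ and $D_a(x)=\varrho(a)D(x)\varrho(a)^{-1}$. Fix $a\in G$, and suppose that $\|D(x)D_a(y)-D_a(y)D(x)\|\le\theta$ for all $x,y$. Then, for all $b,c,x\in G$,
$$\|(\Delta_{b,a}\varphi)(x)-D(b)D_a(b)^{-1}\|\le\theta,\qquad\|(\Delta_{c,b,a}\varphi)(x)-1\|\le2\theta.$$
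\end{lemma}

\begin{proof}
We have $(\Delta_a\varphi)(x)=D(ax)D_a(x)^{-1}\varrho(a)$. Since $D$ and $D_a$ have abelian ranges, it follows that
$$(\Delta_{b,a}\varphi)(x)=D(b)\cdot D(ax)D_a(b)^{-1}D(ax)^{-1}.$$
This gives the first estimate, which implies the second.
\end{proof}

If all the operators $D_a(x)$ commute, then $\varphi=D\varrho$ is quadratic by the lemma. We call such quadratic maps \emph{split}.

Pairs $(D,\varrho)$ arise as follows. Let $(\gamma_s)_{s\in G}$ be unitary representations of $G$ on a space $\cK$, each with abelian range. On $\ell^2(G,\cK)$ put
\begin{equation}\label{eq:wreath}
(D(x)v)(s)=\gamma_s(x)v(s),\qquad(\varrho(x)v)(s)=v(sx).
\end{equation}
Then $D_a(x)$ acts on the coordinate $s$ by $\gamma_{sa}(x)$.

For the lower bounds we need one fact about arbitrary quadratic maps. Note that their second differences are constant functions.

\begin{lemma}\label{lem:commuting}
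Let $\psi\colon G\to{\rm U}(\cH)$ be quadratic and let $U\colon\C^n\to\cH$ be an isometry. For finitely many $a_i,b_i\in G$ and $T_i\in M_n\C$, we have
$$\Bigl|\sum_i\tr\bigl(U^*(\Delta_{b_i,a_i}\psi)UT_i\bigr)\Bigr|\le\max_{|z_i|=1}\Bigl\|\sum_iz_iT_i\Bigr\|.$$
\end{lemma}

\begin{proof}
Multiplying $\psi$ on the right by a constant, we may assume that $\psi(1)=1$. By \cite[Theorems 1.2 and 1.3]{JT}, $\psi$ factors through the universal quadratic map $G\to{\rm Pol}_2(G)$, and the kernel of the natural homomorphism ${\rm Pol}_2(G)\to G$ is abelian. The second differences of the universal map lie in this kernel. Hence the unitaries $\Delta_{b_i,a_i}\psi$ commute. If $E$ is their joint spectral measure, the sum on the left equals $\int\tr\bigl(U^*dE(z)U\sum_iz_iT_i\bigr)$. The claim follows because $U^*EU$ is a positive matrix-valued measure of total mass $1_n$.
\end{proof}

\section{Almost commuting measurements}\label{sec:meas}

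A \emph{measurement} on $\C^n$ is a finite family of positive semidefinite matrices with sum $1$. We call the family a \emph{partial measurement} if its sum is at most $1$. We write $[A,B]=AB-BA$.

\begin{theorem}\label{thm:meas}
Let $S$ and $I$ be finite sets, and for each $s\in S$ let $(A^s_i)_{i\in I}$ be a partial measurement on $\C^n$. Suppose that $0<\eps\le1/4$ and
$$\E_s\sum_i\tr\bigl((A_i^s)^2\bigr)\ge1-\eps,\qquad\E_{s,t}\sum_{i,i'}\|[A^s_i,A^t_{i'}]\|_2^2\le\eps.$$
Put $L=\eps\log(en)$. Then there are a measurement $(Q_\omega)_{\omega\in\Omega}$ and maps $\xi_\omega\colon S\to I$ such that
$$\E_s\sum_\omega\tr\bigl(Q_\omega A^s_{\xi_\omega(s)}\bigr)\ge\exp\bigl(-16\sqrt L-32L\bigr).$$
\end{theorem}

We use Holevo's bound \cite{Hol}. Let $H(\rho)=-\Tr(\rho\log\rho)$ be the entropy of a density matrix, that is, of a positive semidefinite matrix with $\Tr\rho=1$. Let $\rho=\sum_ip_i\rho_i$ be a convex combination of density matrices and let $(A_{i'})$ be a measurement. If the pair $(i,i')$ has law $p_i\Tr(\rho_iA_{i'})$, then the mutual information of $i$ and $i'$ is at most $H(\rho)-\sum_ip_iH(\rho_i)$.

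\begin{proof}[Proof of Theorem \ref{thm:meas}]
Put $I_*=I\sqcup\{*\}$ and $A^s_*=1-\sum_{i\in I}A_i^s$. Fix an integer $r$ with $1\le r\le1/(4\eps)$.

\emph{Step 1: a short sequence of measurements causes little disturbance.} On the Hilbert space $(M_n\C,\|\cdot\|_2)$ consider the operator
$$\Psi(X)=\E_s\sum_{i\in I_*}(A_i^s)^{1/2}X(A_i^s)^{1/2}.$$
If $0\le A\le1$ has eigenvalues $a_k$, then in an eigenbasis the map $X\mapsto A^{1/2}XA^{1/2}$ multiplies the entry $X_{kl}$ by $\sqrt{a_ka_l}$. This number lies between $a_ka_l$ and $(a_k+a_l)/2$. It follows that $0\le\Psi\le1$, and that for Hermitian $X$
$$\langle\Psi X,X\rangle\ge\E_s\sum_{i\in I}\tr(A_i^sXA_i^sX)=\E_s\tr(R_sX^2)-\frac12\E_s\sum_{i\in I}\|[A_i^s,X]\|_2^2,$$
where $R_s=\sum_{i\in I}(A_i^s)^2\le1$. Therefore
$$\E_t\sum_{i\in I}\langle(1-\Psi)A^t_i,A^t_i\rangle\le\E_{s,t}\tr\bigl((1-R_s)R_t\bigr)+\frac\eps2\le\frac{3\eps}2.$$
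Since $\Psi^j\ge1-j(1-\Psi)$, we obtain for $0\le j<r$ that
\begin{equation}\label{eq:agree}
\E_t\sum_{i\in I}\langle\Psi^jA^t_i,A^t_i\rangle\ge1-\eps-\frac{3j\eps}2\ge1-2r\eps\ge\frac12.
\end{equation}

\emph{Step 2: the choice of the length.} For a sequence $\omega=(s_1,i_1,\dots,s_j,i_j)$ in $\Omega_j=(S\times I_*)^j$, put
$$K_\omega=(A^{s_j}_{i_j})^{1/2}\cdots(A^{s_1}_{i_1})^{1/2},\qquad Q_\omega=|S|^{-j}K_\omega^*K_\omega.$$
For every $t\in S$ we have $\sum_{i\in I_*}Q_{\omega,t,i}=Q_\omega/|S|$. Hence $(Q_\omega)_{\omega\in\Omega_j}$ is a measurement. Discarding those $\omega$ with $Q_\omega=0$, put
$$\rho_\omega=Q_\omega/\Tr(Q_\omega),\qquad h_j=\sum_{\omega\in\Omega_j}\tr(Q_\omega)H(\rho_\omega).$$
Since $h_0=\log n$ and $h_r\ge0$, there is $j<r$ with $h_j-h_{j+1}\le(\log n)/r$. We take $\Omega=\Omega_j$, and let $\xi_\omega(t)$ be an index $i\in I$ that maximizes $\tr(Q_\omega A^t_i)$. It remains to bound
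$$\sigma=\E_t\sum_{\omega\in\Omega}\max_{i\in I}\tr(Q_\omega A_i^t)>0$$
from below.

\emph{Step 3: prediction.} Define a probability measure on $\Omega\times S\times I_*\times I_*$ by
$$\mathbb P(\omega,t,i,i')=\tr(Q_{\omega,t,i}A^t_{i'}).$$
Let $\mathbb P'$ be the measure that gives the same laws to $(\omega,t,i)$ and to $(\omega,t,i')$, and makes $i$ and $i'$ independent given $(\omega,t)$. If $(p_i)$ is the law of $i$ given $(\omega,t)$, then $\rho_\omega=\sum_ip_i\rho_{\omega,t,i}$, and the conditional law of $(i,i')$ under $\mathbb P$ is $p_i\Tr(\rho_{\omega,t,i}A^t_{i'})$. Applying Holevo's bound for each $(\omega,t)$ and averaging, we bound the relative entropy by
$${\rm KL}(\mathbb P\,\|\,\mathbb P')\le h_j-h_{j+1}\le\frac{\log n}r.$$

Consider the event $\mathcal E=\{i=i'\ne*\}$. Its probability $\alpha=\mathbb P(\mathcal E)$ is the left side of \eqref{eq:agree}. Given $(\omega,t)$, the law of $i'$ is $\Tr(\rho_\omega A^t_{i'})$, so that $\mathbb P'(\mathcal E)\le\sigma$. Jensen's inequality gives
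$$\int g\,d\mathbb P\le{\rm KL}(\mathbb P\,\|\,\mathbb P')+\log\int e^g\,d\mathbb P'$$
for every real function $g$. With $g=\log(1+1/\sigma)1_{\mathcal E}$ this yields
$$\alpha\log(1+1/\sigma)\le\frac{\log n}r+\log2.$$
Now $1+1/\sigma\ge2\sigma^{-1/2}$. Together with \eqref{eq:agree}, we get
$$\log\frac1\sigma\le\frac2\alpha\Bigl(\frac{\log n}r+1-\alpha\Bigr)\le4\Bigl(\frac{\log n}r+2r\eps\Bigr).$$
Finally, let $r$ be the integer part of $\min\{\sqrt L/\eps,\,1/(4\eps)\}\ge1$. Then $(\log n)/r\le2\sqrt L+8L$ and $2r\eps\le2\sqrt L$, which proves the theorem.
\end{proof}

\section{An inverse theorem for the matrix-valued $U^3$-norm}\label{sec:inverse}

Throughout this section, $G$ is finite and $f\colon G\to M_n\C$ satisfies $\|f\|_\infty\le1$. For $a\in G$ and $\chi\in\widehat G$, put
$$F_a=\Delta_af,\qquad c_{a,\chi}=\E_x\overline{\chi(x)}F_a(x),\qquad M^a_\chi=c_{a,\chi}^*c_{a,\chi}.$$
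By Bessel's inequality, $\sum_\chi M^a_\chi\le1$ and $\sum_\chi c_{a,\chi}c_{a,\chi}^*\le1$. We first show that a prediction for the partial measurements $(M^a_\chi)_\chi$ produces a quadratic map.

\begin{proposition}\label{prop:build}
Let $(Q_\omega)_{\omega\in\Omega}$ be a measurement on $\C^n$ and let $\xi_\omega\colon G\to\widehat G$ be arbitrary maps. Then there are a split quadratic map $\varphi\colon G\to{\rm U}(m)$ and isometries $U,V$ with
$$\cor(f,\varphi;U,V)=\E_a\sum_\omega\tr\bigl(Q_\omega M^a_{\xi_\omega(a)}\bigr).$$
\end{proposition}

\begin{proof}
Let $\cK=\bigoplus_{\omega}\C^n$ and let $J\colon\C^n\to\cK$ be the isometry $Jv=(Q_\omega^{1/2}v)_\omega$. Let $E^a_\chi$ be the projection onto the summands with $\xi_\omega(a)=\chi$. Put
$$\gamma_{a^{-1}}(x)=\sum_\chi\chi(x)E^a_\chi,\qquad T_a=\sum_\chi c_{a,\chi}J^*E^a_\chi.$$
Each $T_a\colon\cK\to\C^n$ is a contraction, since
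$$T_aT_a^*=\sum_\chi c_{a,\chi}J^*E^a_\chi Jc_{a,\chi}^*\le1.$$
All the operators $\gamma_s(x)$ commute. Hence \eqref{eq:wreath} defines a split quadratic map $\varphi=D\varrho$ on $\ell^2(G,\cK)$, where we use the normalized counting measure on $G$. Define contractions $V$ and $U$ by
$$(Vv)(s)=Jf(s)v,\qquad U^*w=\E_sT_{s^{-1}}\gamma_s(s)w(s).$$
Then $U^*\varphi(y)V=\E_sT_{s^{-1}}\gamma_s(sy)Jf(sy)$. Substituting $a=s^{-1}$ and $x=sy$, we find
\begin{align*}
\cor(f,\varphi;U,V)&=\E_{a,x}\tr\bigl(T_a\gamma_{a^{-1}}(x)JF_a(x)^*\bigr)\\
&=\E_a\sum_\chi\tr\bigl(c_{a,\chi}J^*E^a_\chi Jc_{a,\chi}^*\bigr).
\end{align*}
This is the required value, because $J^*E^a_\chi J=\sum_{\xi_\omega(a)=\chi}Q_\omega$. Finally, apply \eqref{eq:iso}, which keeps $\varphi$ split.
\end{proof}

Next we verify the hypotheses of Theorem \ref{thm:meas}.

\begin{proposition}\label{prop:commute}
If $\|f\|_{U^3}^8\ge1-\eps$, then
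$$\E_a\sum_\chi\tr\bigl((M_\chi^a)^2\bigr)\ge1-3\eps,\qquad\E_{a,a'}\sum_{\chi,\chi'}\|[M^a_\chi,M^{a'}_{\chi'}]\|_2^2\le48^2\eps.$$
\end{proposition}

\begin{proof}
We write $\|\cdot\|_{L^2}$ for the root mean square of $\|\cdot\|_2$ over all free variables. Put
$$k_a(x,y)=F_a(x)^*F_a(y),\qquad b_a(g)=\sum_{\chi\in\widehat G}\chi(g)M^a_\chi.$$
Both functions take values in the contractions.

\emph{Step 1: only one-dimensional representations matter.} Let $P_L$ and $P_R$ be the orthogonal projections that average a function $k(x,y)$ over $k(gx,gy)$ and over $k(xg,yg)$, respectively. They commute. For fixed $a$, expanding the definitions gives
$$\|P_Lk_a\|_{L^2}^2=\|F_a\|_{U^2}^4,\qquad\|P_Rk_a\|_{L^2}^2=\|F_a^*\|_{U^2}^4,$$
where $F_a^*$ is the pointwise adjoint. Now
\begin{equation}\label{eq:adjoint}
F_a(x)^*=F_{a^{-1}}(ax),
\end{equation}
and the $U^2$-norm is invariant under left translation. So both quantities have average $\|f\|_{U^3}^8$ over $a$. From $P_L+P_R\le1+P_LP_R$ we deduce that
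\begin{equation}\label{eq:LR}
\E_a\|P_LP_Rk_a\|_{L^2}^2\ge1-2\eps.
\end{equation}

Let $\varrho$ be the right regular representation on $\ell^2(G,\C^n)$, and let $W_a$ be the contraction $v\mapsto F_a(\cdot)v$. Then $(P_Lk_a)(x,y)=W_a^*\varrho(x^{-1}y)W_a$. Applying $P_R$ averages $x^{-1}y$ over its conjugacy class. For an irreducible character $\pi$ of $G$, let $z_\pi$ be the isotypic projection of $\varrho$ and put $M^a_\pi=W_a^*z_\pi W_a$. For $\pi\in\widehat G$ this agrees with the earlier definition, and $\sum_\pi M_\pi^a\le1$. By Schur's lemma,
$$(P_LP_Rk_a)(x,y)=\sum_\pi\frac{\pi(x^{-1}y)}{\pi(1)}M^a_\pi.$$
Put $\beta_a=\sum_{\chi\in\widehat G}\tr((M^a_\chi)^2)$. Orthogonality of characters gives
$$\|P_LP_Rk_a\|_{L^2}^2=\sum_\pi\frac{\tr((M^a_\pi)^2)}{\pi(1)^2}\le\beta_a+\frac{1-\beta_a}4.$$
With \eqref{eq:LR} this yields $\E_a\beta_a\ge1-3\eps$, which is the first claim. Moreover, $b_a(x^{-1}y)$ is the orthogonal projection of $k_a$ onto the span of the functions $\chi(x^{-1}y)T$ with $\chi\in\widehat G$ and $T\in M_n\C$. Its squared norm is $\beta_a$. Averaging over $a$ as well, we obtain
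\begin{equation}\label{eq:kb}
\|k_a(x,y)-b_a(x^{-1}y)\|_{L^2}\le\sqrt{3\eps}.
\end{equation}

\emph{Step 2: the cocycle identity.} Write $f(x)=w(x)|f(x)|$ with $w(x)$ unitary. Since $\|k_a(x,y)\|_2\le\|f(x)\|_2$, we have $\E_x\|f(x)\|_2^2\ge1-\eps$. Therefore
$$\|w-f\|_{L^2}^2\le\E_x\tr(1-|f(x)|^2)\le\eps.$$
Define $F'_a$ and $k'_a$ from $w$ in the same way as $F_a$ and $k_a$ were defined from $f$. Thus $k'_a(x,y)=w(x)w(ax)^*w(ay)w(y)^*$, and \eqref{eq:kb} gives
\begin{equation}\label{eq:kb2}
\|k'_a(x,y)-b_a(x^{-1}y)\|_{L^2}\le6\sqrt\eps.
\end{equation}
As $w$ is unitary, we have the exact identity
$$F'_a(x)^*\,k'_u(ax,ay)\,F'_a(x)=k'_{ua}(x,y)\,k'_a(x,y)^*.$$
Put $y=xg$ and apply \eqref{eq:kb2} three times. This gives
$$\|F'_a(x)^*b_u(g)F'_a(x)-b_{ua}(g)b_a(g)^*\|_{L^2}\le18\sqrt\eps.$$
The second term does not involve $x$. Comparing this estimate at $x$ and at $xh$, for an independent $h\in G$, we find
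$$\|[b_u(g),F'_a(x)F'_a(xh)^*]\|_{L^2}\le36\sqrt\eps.$$
By \eqref{eq:adjoint}, $F'_a(x)F'_a(xh)^*=k'_{a^{-1}}(ax,axh)$. Using \eqref{eq:kb2} again, we arrive at
$$\|[b_u(g),b_{a^{-1}}(h)]\|_{L^2}\le48\sqrt\eps.$$
Parseval's identity in $g$ and $h$ turns this into the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:commute}, Theorem \ref{thm:meas} applies to the matrices $M^a_\chi$, with $2500\eps\le1/4$ in place of $\eps$. Proposition \ref{prop:build} then gives a split quadratic map $\varphi$ and isometries $U,V$ with
\begin{equation}\label{eq:split}
\cor(f,\varphi;U,V)\ge\exp\bigl(-O(\sqrt L+L)\bigr).
\end{equation}
The last assertion follows, since
$$\E_x\|f(x)-U^*\varphi(x)V\|_2^2\le2-2\cor(f,\varphi;U,V)=O(\sqrt L).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:abelian}]
The upper bound is Lemma \ref{lem:direct}. Since $G$ is abelian, Fourier expansion gives $\|f\|_{U^3}^8=\E_a\sum_\chi\tr((M^a_\chi)^2)$. For a uniformly random unit vector $v\in\C^n$ and a positive semidefinite matrix $M$, we have
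$$\E_v\langle Mv,v\rangle^2=\frac{(\Tr M)^2+\Tr(M^2)}{n(n+1)}\ge\frac{\tr(M^2)}n.$$
Also $\max_\chi\langle M^a_\chi v,v\rangle\ge\sum_\chi\langle M^a_\chi v,v\rangle^2$. Hence some orthonormal basis $v_1,\dots,v_n$ satisfies
$$\E_a\frac1n\sum_{i=1}^n\max_\chi\langle M^a_\chi v_i,v_i\rangle\ge\frac{\|f\|_{U^3}^8}n.$$
Applying Proposition \ref{prop:build} to the projections onto the $v_i$, we get $\|f\|_{u^3}\ge\|f\|_{U^3}^8/n$. This also gives the bound with $cn^{-C\eps}$ when $\eps>10^{-4}$. For $\eps\le10^{-4}$ that bound follows from Theorem \ref{thm:main}, because $\sqrt L\le1+L$.
\end{proof}

\begin{remark}
On non-abelian groups some restriction on $\eps$ is necessary, even for $n=1$. Let $W$ be a direct sum of copies of a non-trivial irreducible $\mathbb F_7[A_5]$-module, so that $G=W\rtimes A_5$ is perfect. Let $f$ be a non-degenerate quadratic phase on $W$, extended by zero to $G$. Then $\|f\|_{U^3}^8=60^{-4}$. Quadratic maps on $G$ are affine by \cite[Corollary 1.5]{JT}, and therefore $\|f\|_{u^3}\le\|f\|_{U^2}\le|W|^{-1/4}$.
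\end{remark}

\section{Quadratic maps of comparable dimension}\label{sec:flex}

The quadratic map constructed above need not have an invariant subspace of dimension close to $n$. To prove Theorem \ref{thm:flex}, we group its joint eigenvalues into clusters and move each cluster to a single point. After this change an invariant subspace can be found by averaging.

\begin{proof}[Proof of Theorem \ref{thm:flex}]
By \eqref{eq:split}, there are a split quadratic map $\varphi=D\varrho$ on a finite-dimensional space $\cH$ and isometries $U,V$ with $\cor(f,\varphi;U,V)\ge1-\eta$, where $0<\eta=O(\sqrt c\,\delta^2/n)$. Put
$$\kappa=\sqrt{n\eta}=O(c^{1/4}\delta),\qquad r=\kappa/n=\eta/\kappa.$$
We take $c$ so small that $\kappa<1/80$. For operators with values in $\cH$ we keep the normalization $\|T\|_2^2=\Tr(T^*T)/n$.

\emph{Step 1: an almost invariant projection.} Put $P=VV^*$, $P'=UU^*$ and $e(x)=\|\varphi(x)P-P'\varphi(x)\|_2$. Then
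$$\E_xe(x)^2=2-2\,\E_x\|U^*\varphi(x)V\|_2^2\le2-2(1-\eta)^2\le4\eta.$$
For fixed $x$, the relation $(\Delta_{a_1,a_2,a_3}\varphi)(x)=1$ can be written as
$$\varphi(x)=\varphi(y_1)\varphi(y_2)^*\varphi(y_3)\cdots\varphi(y_6)^*\varphi(y_7),$$
where each $y_i$ is uniformly distributed when $(a_1,a_2,a_3)$ is. Hence $e(x)\le7\,\E_ye(y)\le14\sqrt\eta$ for every $x$. The case $x=1$ bounds $\|P-P'\|_2$, and we conclude that
\begin{equation}\label{eq:almostinv}
\|[\varphi(x),P]\|_2\le28\sqrt\eta\qquad\text{for all }x\in G.
\end{equation}

\emph{Step 2: the spectrum.} Let $X$ be the set of all maps $\xi\colon G\to\widehat G$, with the action $(a\xi)(s)=\xi(a^{-1}s)$. Let $p_\xi$ be the projection onto the subspace $\cH_\xi$ on which each $D_s(x)$ acts by the scalar $\xi(s)(x)$. Then $\cH=\bigoplus_\xi\cH_\xi$, and both $\varrho(a)$ and $\varphi(a)$ map $\cH_\xi$ onto $\cH_{a\xi}$. Define a $G$-invariant pseudometric on $X$ by
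$$\partial(\xi,\zeta)=\min_{\chi\in\widehat G}\mathbb P_s\bigl(\xi(s)\ne\chi\zeta(s)\bigr).$$
Put $\mu(\xi)=\|p_\xi P\|_2^2$ and $\nu(\xi,\zeta)=\|p_\xi Pp_\zeta\|_2^2$. Then $\nu$ is a probability measure on $X^2$ with both marginals equal to $\mu$, and
\begin{equation}\label{eq:density}
\nu(\xi,\zeta)\le\|p_\xi P\|_2^2\,\|Pp_\zeta\|^2\le n\mu(\xi)\mu(\zeta).
\end{equation}

We have $\varphi(s)\varphi(y)\varphi(sy)^{-1}=D_s(y)D(y)^{-1}$. So $D_s(y)D_t(y)^{-1}$ is a product of six values of $\varphi^{\pm1}$. By orthogonality of characters,
$$\E_{s,t,y}\|[D_s(y)D_t(y)^{-1},P]\|_2^2=2\sum_{\xi,\zeta}\nu(\xi,\zeta)\,\mathbb P_{s,t}\Bigl(\frac{\xi(s)}{\xi(t)}\ne\frac{\zeta(s)}{\zeta(t)}\Bigr)\ge2\int\partial\,d\nu.$$
Thus \eqref{eq:almostinv} and Markov's inequality give
\begin{equation}\label{eq:far}
\nu(\partial>r)=O(\eta/r)=O(\kappa).
\end{equation}
The translate of $\mu$ by $a$ is $\xi\mapsto\|p_\xi\varphi(a)P\varphi(a)^*\|_2^2$. Let $\bar\mu$ be the average of these translates. By \eqref{eq:almostinv} and the Cauchy--Schwarz inequality,
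\begin{equation}\label{eq:tv}
\|\mu-\bar\mu\|_{\ell^1}=O(\sqrt\eta)=O(\kappa).
\end{equation}

\emph{Step 3: clusters.} Let $Z$ be the set of $\xi\in X$ whose closed $r$-ball has $\bar\mu$-measure less than $1/(4n)$. This set is $G$-invariant. Let $W=\{\zeta:\mu(\zeta)>2\bar\mu(\zeta)\}$, so that $\mu(W)=O(\kappa)$ by \eqref{eq:tv}. From \eqref{eq:density} we get
$$\mu(Z)=\nu(Z\times X)\le\nu(\partial>r)+\mu(W)+\tfrac12\mu(Z).$$
Hence $\bar\mu(Z)=\mu(Z)=O(\kappa)$.

Join two points of $X\setminus Z$ if their distance is at most $r$, and call the connected components \emph{clusters}. They are permuted by $G$. A subset of $X\setminus Z$ with mutual distances greater than $2r$ has at most $4n$ points. So $X\setminus Z$ is covered by at most $4n$ sets of diameter at most $4r$. It follows that each cluster has diameter at most
$$\theta:=4n\cdot5r=20\kappa<1/4.$$

\emph{Step 4: rounding.} Let $Y$ be a cluster, let $H\le G$ be its stabilizer, and choose $\zeta\in Y$. For each $h\in H$ there is $\chi_h\in\widehat G$ such that $\zeta(hs)=\chi_h\zeta(s)$ for all but a proportion $\theta$ of $s\in G$. Since $3\theta<1$, the map $h\mapsto\chi_h$ is a homomorphism. Choose a random representative $s$ in each coset $Hs$, and put $\zeta_Y(hs)=\chi_h\zeta(s)$. For some choice of representatives, $\zeta_Y$ differs from $\zeta$ on a proportion at most $\theta$ of $G$. By construction, $H$ fixes $\zeta_Y$ up to multiplication by constants in $\widehat G$. We do this for one cluster in each orbit and put $\zeta_{aY}=a\zeta_Y$, which is well defined up to a constant.

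If $\xi$ lies in the cluster $Y$, then $\partial(\xi,\zeta_Y)\le2\theta<1/2$. So exactly one constant multiple $\tilde\xi$ of $\zeta_Y$ differs from $\xi$ on a proportion at most $2\theta$ of $G$. For $\xi\in Z$ put $\tilde\xi=1$. By uniqueness, $\xi\mapsto\tilde\xi$ is $G$-equivariant.

Let $\tilde D(x)$ act on $\cH_\xi$ by $\tilde\xi(1)(x)$. Then $\varrho(s)\tilde D(x)\varrho(s)^{-1}$ acts on $\cH_\xi$ by $\tilde\xi(s)(x)$, so $\psi=\tilde D\varrho$ is a split quadratic map. Let $B=\{\xi:\tilde\xi(1)\ne\xi(1)\}$. By equivariance, $\bar\mu(B)\le2\theta+\bar\mu(Z)=O(\kappa)$. With \eqref{eq:tv} we obtain, for every $x$,
\begin{equation}\label{eq:close}
\|(\psi(x)-\varphi(x))P\|_2^2\le4\mu(x^{-1}B)=O(\kappa).
\end{equation}

\emph{Step 5: an invariant subspace.} The clusters together with $Z$ form a $G$-invariant partition of $X$. Let $\mathcal T$ be the torus of unitaries $\sum_\xi u(\xi)p_\xi$ with $u$ constant on each part. It is normalized by $\psi(G)$. It contains $\psi(x)\psi(y)\psi(xy)^{-1}$, which acts on $\cH_\xi$ by $(\tilde\xi(x)/\tilde\xi(1))(y)$. Hence $\Gamma=\mathcal T\psi(G)$ is a compact group. For $u\in\mathcal T$, \eqref{eq:far} gives
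$$\|[u,P]\|_2^2\le4\bigl(\nu(\partial>r)+2\mu(Z)\bigr)=O(\kappa).$$
Together with \eqref{eq:almostinv} and \eqref{eq:close}, this shows that $\|gPg^*-P\|_2^2=O(\kappa)$ for all $g\in\Gamma$.

Let $\bar P$ be the Haar average of $gPg^*$, and put $Q=1_{[1/2,1]}(\bar P)$. Then $Q$ commutes with $\psi(G)$. It is a nearest projection to $\bar P$, so $\|Q-P\|_2^2\le4\|\bar P-P\|_2^2=O(\kappa)$. In particular, the rank of $Q$ differs from $n$ by at most $n\|Q-P\|_2^2=O(\kappa n)$.

We have $\E_x\|\varphi(x)V-Uf(x)\|_2^2\le2\eta$. With \eqref{eq:close}, it follows that
$$\E_x\|\psi(x)QV-Uf(x)\|_2^2=O(\kappa).$$
Since $\|QV\|_2^2$ and $\E_x\|f(x)\|_2^2$ are both $1-O(\kappa)$, expanding the square gives
$$\Re\cor(f,\psi|_{Q\cH};QU,QV)\ge1-O(\kappa).$$
Add a trivial summand to $\psi|_{Q\cH}$ if necessary, so that its dimension $n'$ satisfies $n\le n'\le(1+O(\kappa))n$. Every contraction $\C^n\to\C^{n'}$ is a convex combination of isometries, so we may replace $QU$ and $QV$ by isometries. Multiplying the map on both sides by constant unitaries keeps it quadratic, and lets us assume that both isometries are the standard inclusion. Call the resulting map $\psi$ again. Then $\E_x\|(f(x)\oplus1_{n'-n})-\psi(x)\|_2^2=O(\kappa)$. Choosing $c$ small completes the proof.
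\end{proof}

\begin{example}\label{ex:circle}
Let $n\ge2$, let $p$ be a prime that is large in terms of $n$, and let $G=\Z/p\Z$. Put $e_j(s)=e^{2\pi ijs/p}$ and $I=\{0,\dots,(p-1)/2\}$. On $\ell^2(G)$ consider the split quadratic map $\varphi=D\varrho$, where $\varrho$ is the regular representation and $D(x)$ is multiplication by $1_{G\setminus I}+e_1(x)1_I$. Let $P$ be the projection onto the span of $e_1,\dots,e_n$, and let $f(x)=P\varphi(x)P\in M_n\C$.

The projection $P$ commutes with $\varrho$, and $|\widehat{1_I}(j)|\le1/|j|$ for $0<|j|<p/2$. Therefore
$$1-\|f(x)\|_2^2\le\frac4n\sum_{j\ne0}\frac{\min(|j|,n)}{j^2}=O\Bigl(\frac{\log n}n\Bigr).$$
By Lemma \ref{lem:direct}, $\|f\|_{U^3}\ge\|f\|_{u^3}\ge\E_x\|f(x)\|_2^2\ge1-O(n^{-1}\log n)$.

On the other hand, $f(x)=\sum_{j=1}^{n+1}e_j(x)\hat f(j)$ with
$$\hat f(j)=P\bigl(1_{G\setminus I}\,e_je_j^*+1_I\,e_{j-1}e_{j-1}^*\bigr)P.$$
The vectors $1_{G\setminus I}e_j$ and $1_Ie_{j-1}$ are orthogonal, so $\|\hat f(j)\|^2\le2/3$. Hence $\|f\|_{U^2}^4=\sum_j\tr(|\hat f(j)|^4)\le2/3$.

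Now let $\psi\colon G\to{\rm U}(m)$ be quadratic with $m<p$. By \cite[Theorem 1.3]{JT}, ${\rm Pol}_2(G)$ is a finite $p$-group, so its representations of dimension less than $p$ are sums of characters. Thus, up to a constant, $\psi$ is a direct sum of phases $e^{2\pi iq(x)/p}$, with $q$ a polynomial of degree at most two. The linear phases together contribute at most $\|f\|_{U^2}<0.91$ to any correlation with $f$. By the formula for Gauss sums, the others contribute at most $(n+1)p^{-1/2}$. So $|\cor(f,\psi;U,V)|\le0.95$ for all contractions $U,V$. For small fixed $\delta$ and large $n$, the conclusion of Theorem \ref{thm:flex} therefore fails for $f$.
\end{example}

\section{The dependence on the dimension is optimal}\label{sec:lower}

In the first construction, most differences of $f$ are exactly affine, and the remaining ones exclude correlation with polynomial maps.

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
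Let $u,v\in{\rm U}(2)$ be reflections of the plane such that $w=uv$ has order three. Let $S$ be the cyclic shift of the factors of $(\C^2)^{\otimes M}$. Define two representations of $G=\Z/M\Z\times(\Z/2\Z)^N$ of dimension $n=2^{MN}$ by
$$D(t,x)=\bigotimes_{i=1}^N\bigl(u^{x_i}\otimes1^{\otimes(M-1)}\bigr),\qquad\varrho(t,x)=\bigotimes_{i=1}^N(v^{x_i})^{\otimes M}S^t,$$
and put $f=D\varrho$. If the first coordinate of $a\in G$ is non-zero, then $D$ and $D_a$ act on different tensor factors. In this case $\Delta_af$ is affine by Lemma \ref{lem:product}. Now \eqref{eq:rec} gives $\|f\|_{U^k}^{2^k}\ge1-1/M$ for all $k\ge3$.

For fixed $t$, consider the map $f_t=f(t,\cdot)$ on $(\Z/2\Z)^N$. A polynomial map on $G$ restricts to a polynomial map of the same degree in $x$. So Lemma \ref{lem:direct} gives $\|f\|_{u^k}\le\E_t\|f_t\|_{U^k}$. The $U^k$-norm does not change when we multiply on the right by a constant unitary or tensor with a representation. It is also multiplicative for tensor products of functions of separate variables. Hence $\|f_t\|_{U^k}=\|h\|_{U^k}^N$, where $h\colon\Z/2\Z\to{\rm U}(2)$ is given by $h(0)=1$ and $h(1)=w$.

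A $k$-fold difference of $h$ equals $1$ unless all $k$ directions are non-zero. In that case its values are $w^{\pm2^{k-1}}$, which have normalized trace $-1/2$. Thus $\|h\|_{U^k}^{2^k}=1-\frac32\cdot2^{-k}$, and
$$\|f_t\|_{U^k}\le2^{-N/4^k}=n^{-\eps/4^k}.\qedhere$$
\end{proof}

\begin{remark}\label{rem:norm}
The map $f$ is the sum of its $M$ restrictions to the cosets of $(\Z/2\Z)^N$, each extended by zero, and each of these has $U^k$-norm at most $2^{-N/4^k}$. So the triangle inequality stated in \cite[Appendix A]{JT} fails for every $k\ge3$. We make no use of that appendix. \"Unal \cite{Una} showed that the related quantum uniformity measures fail to be norms for $k\ge5$.

The example also shows that no other class of structured functions would give a dimension-free inverse theorem with a converse. Indeed, if $f$ correlates with a member of such a class, then so does one of the $M$ summands.
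\end{remark}

For the second construction we need many involutions that almost commute in the operator norm but have no approximate common eigenvector. We use the magnetic translations of the hypercube introduced by Parisi \cite{Par}, with a pseudorandom choice of signs. Ioana \cite{Ioa} proved a related instability result for almost commuting matrices in the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:parisi}
Let $N$ be a power of two and let $0<\theta\le1$. There are self-adjoint unitaries $d_1,\dots,d_N$ on $(\C^2)^{\otimes N}$ such that $\|[d_s,d_t]\|\le\theta$ for all $s,t$, and
$$\|\E_sz_sd_s\|\le4(\theta^2N)^{-1/4}\qquad\text{whenever }|z_1|,\dots,|z_N|\le1.$$
\end{lemma}

\begin{proof}
There is an antisymmetric $N\times N$ matrix $J$ with off-diagonal entries $\pm1$ and $J^2=-(N-1)$. It is obtained from the $1\times1$ zero matrix by repeatedly passing from $J$ to $\left(\begin{smallmatrix}J&J+1\\J-1&-J\end{smallmatrix}\right)$. In particular, $\|J\|\le\sqrt N$.

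Let $X_s$ and $Z_s$ be the Pauli matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ on the $s$-th factor, and put
$$H_s=Z_s\sum_tJ_{st}Z_t,\qquad d_s=X_s\exp(i\theta H_s/4).$$
Since $X_s$ anticommutes with $H_s$, we have $d_s^2=1$. For $s\ne t$ put $Y=J_{st}Z_sZ_t$. Then $X_tH_sX_t=H_s-2Y$ and $X_sH_tX_s=H_t+2Y$. It follows that $d_td_s=d_sd_te^{i\theta Y}$, which proves the commutator bound. As $Y$ anticommutes with $d_t$, we also get
$$d_td_sd_t=\cos\theta\,d_s-i\sin\theta\,J_{st}Z_td_sZ_s\qquad(s\ne t).$$

Suppose first that the $z_s$ are real, and put $A=\E_sz_sd_s$ and $R_t=\E_sJ_{st}z_sd_sZ_s$. Then
\begin{equation}\label{eq:conj}
d_tAd_t=\cos\theta\,A+\frac{(1-\cos\theta)z_t}Nd_t-i\sin\theta\,Z_tR_t.
\end{equation}
Let $v$ be a unit eigenvector of $A$ with eigenvalue $\lambda$, and put $m_t=\langle d_tv,v\rangle$. Apply \eqref{eq:conj} to $v$ and take the inner product with $d_tv$. The left side gives $\lambda m_t$, and the first term on the right gives $\lambda m_t\cos\theta$. Dividing by $1-\cos\theta$, we obtain
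$$|\lambda m_t|\le\frac1N+\cot(\theta/2)\,\|R_tv\|.$$
The vectors $z_sd_sZ_sv$ have length at most one, so $\E_t\|R_tv\|^2\le\|J\|^2/N^2\le1/N$. Since $|\lambda|\le\E_t|m_t|$, averaging over $t$ gives
$$\lambda^2\le\frac1N+\frac2{\theta\sqrt N}\le\frac3{\theta\sqrt N}.$$
For complex $z_s$, we treat the real and imaginary parts separately.
\end{proof}

Now let $G$ be a group that is not perfect, and choose a non-trivial $\chi\in\widehat G$. Given a map $\iota\colon G\to\{1,\dots,N\}$, define representations of $G$ on $\cK=(\C^2)^{\otimes N}$ by
\begin{equation}\label{eq:gamma}
\gamma_s(x)=\frac{1+\chi(x)}2+\frac{1-\chi(x)}2\,d_{\iota(s)}.
\end{equation}
Thus $\gamma_s$ acts by $1$ and by $\chi$ on the two eigenspaces of $d_{\iota(s)}$, and we have $\|[\gamma_s(x),\gamma_t(y)]\|\le\theta$. Let $f=D\varrho$ be given by \eqref{eq:wreath}. By Lemma \ref{lem:product}, $f$ is a uniform $2\theta$-polynomial of degree two, and
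\begin{equation}\label{eq:second}
\|(\Delta_{b,a}f)(x)-D(b)D_a(b)^{-1}\|\le\theta\qquad\text{for all }a,b,x\in G.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
Let $N$ be the largest power of two with $N\le|G|$. Let $\iota$ have fibres of size at most two, and put $\theta=10^4N^{-1/2}$. We may assume that $\theta\le0.02$. The map $f$ just defined has dimension $n=|G|2^N\le4^{|G|}$.

Let $\psi$ be quadratic and let $U,V$ be isometries. We apply Lemma \ref{lem:direct} twice, then \eqref{eq:second}, and then Lemma \ref{lem:commuting} for each $b$. This gives
\begin{align*}
|\cor(f,\psi;U,V)|^4&\le\E_{a,b}\cor(\Delta_{b,a}f,\Delta_{b,a}\psi;U,U)\\
&\le\theta+\E_b\bigl|\E_a\tr\bigl(U^*(\Delta_{b,a}\psi)UD_a(b)D(b)^{-1}\bigr)\bigr|\\
&\le\theta+\E_b\max_{|z_a|=1}\|\E_az_aD_a(b)\|.
\end{align*}
On the coordinate $s$, the last operator is $\E_az_a\gamma_{sa}(b)$. By Lemma \ref{lem:parisi}, its norm is at most $\frac12|1+\chi(b)|+8(\theta^2N)^{-1/4}$. Since $\E_b|1+\chi(b)|^2=2$, we conclude that
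$$\|f\|_{u^3}^4\le0.02+2^{-1/2}+0.08<0.95^4.\qedhere$$
\end{proof}

\section{Approximate polynomial maps in the operator norm}\label{sec:ulam}

We use Kazhdan's theorem \cite{Kaz} in the following form. If $G$ is amenable, $\eps$ is smaller than an absolute constant, and $F\colon G\to{\rm U}(\cH)$ satisfies $\|F(xy)-F(x)F(y)\|\le\eps$ for all $x,y$, then there is a unitary representation $\pi$ on $\cH$ with $\|F-\pi\|_\infty=O(\eps)$. We also use the following consequence of the spectral theorem: a group of unitaries, all within distance $1$ of the identity, is trivial.

\begin{proof}[Proof of Theorem \ref{thm:ulam}]
Suppose first that $G$ is infinite and not perfect. Let $0<\theta\le2^{-d-2}$, and choose a power of two $N$ with $4(\theta^2N)^{-1/4}\le1/8$. Let $\iota\colon G\to\{1,\dots,N\}$ be surjective, and define $f$ by \eqref{eq:gamma} and \eqref{eq:wreath}. For every $j\ge2$, the map $f$ is a uniform $2^{j-1}\theta$-polynomial of degree $j$. Since $\theta$ can be arbitrarily small, it suffices to show that no polynomial map $\psi$ of degree $d$ satisfies $\|f-\psi\|_\infty\le2^{-d-2}$.

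Assume that such a map exists. Suppose that $\psi$ has degree $j$, where $3\le j\le d$. Its $j$-fold differences lie within $2^j2^{-d-2}+2^{j-2}\theta<1$ of the identity. As functions of the outermost direction they are homomorphisms, because the $(j-1)$-fold differences are affine. So they are trivial, and $\psi$ has degree $j-1$. By induction, $\psi$ is quadratic.

Choose $b\in G$ with $\Re\chi(b)\le-1/2$, so that $|1+\chi(b)|\le1$. Choose $a_i\in G$ with $\iota(a_i)=i$ for $1\le i\le N$. Let $U\colon\cK\to\ell^2(G,\cK)$ be the isometric inclusion of the coordinate at the identity. By \eqref{eq:second},
$$\|U^*(\Delta_{b,a_i}\psi)U-\gamma_1(b)\gamma_{a_i}(b)^{-1}\|\le4\cdot2^{-d-2}+\theta\le\frac5{16}.$$
Lemmas \ref{lem:commuting} and \ref{lem:parisi} now give
$$\frac{11}{16}\le\bigl|\E_i\tr\bigl(U^*(\Delta_{b,a_i}\psi)U\gamma_{a_i}(b)\gamma_1(b)^{-1}\bigr)\bigr|\le\max_{|z_i|=1}\|\E_iz_i\gamma_{a_i}(b)\|\le\frac12+\frac18,$$
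a contradiction.

Conversely, let $G$ be amenable and perfect. We claim that, for small $\eps$, every uniform $\eps$-polynomial $f$ of degree two is a uniform $O(\eps)$-polynomial of degree one. Put $F_a=\Delta_af$. Kazhdan's theorem, applied to $F_a(\cdot)F_a(1)^{-1}$, gives representations $\pi_a$ with $\|F_a(x)-\pi_a(x)F_a(1)\|=O(\eps)$ for all $x$. Since $F_a(x)^{-1}=F_{a^{-1}}(ax)$, there are unitaries $u,v$ with
$$\|\pi_a(x)^{-1}-u\pi_{a^{-1}}(x)v\|=O(\eps)\qquad\text{for all }x\in G.$$
The case $x=1$ shows that we may take $v=u^{-1}$. So $x\mapsto\pi_a(x)^{-1}$ is uniformly close to a homomorphism, and $\|[\pi_a(x),\pi_a(y)]\|=O(\eps)$ for all $x,y$.

Let $\sigma$ be the composition of $\pi_a$ with an irreducible representation of the $C^*$-algebra generated by $\pi_a(G)$. Average $\sigma(y)\sigma(x)\sigma(y)^{-1}$ over $y$ with an invariant mean. By Schur's lemma the result is a scalar, and it lies within $O(\eps)$ of $\sigma(x)$. Hence the action of $G$ by conjugation on the Hilbert--Schmidt operators stays within $O(\eps)$ of the identity, and is therefore trivial. So $\sigma$ is a character, and it is trivial because $G$ is perfect. It follows that $\pi_a$ is trivial. Thus $F_a$ lies within $O(\eps)$ of a constant, which proves the claim.

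Now let $f$ be a uniform $\eps$-polynomial of degree $d$. Applying the claim to its $(d-2)$-fold differences shows that it is a uniform $O(\eps)$-polynomial of degree $d-1$. We repeat this down to degree one and apply Kazhdan's theorem once more. For small $\eps$, this shows that $f$ lies within $C^d\eps$ of an affine map, with $C$ an absolute constant.
\end{proof}

\begin{remark}
Three questions are left open. We do not know whether the square root in Theorem \ref{thm:main} is optimal when $\eps\log n$ is small. We have located the threshold in Theorem \ref{thm:flex} only between $n^{-2}$ and $n^{-1}$, up to logarithms. Finally, for $k\ge4$ we have shown that a logarithmic loss is necessary, but not that it suffices. This last problem is of a different nature, since the universal group for cubic maps on $\Z/3\Z$ already contains a non-abelian free subgroup \cite{AT}.
\end{remark}

\end{document}
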